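# Entrainment of totally positive differential systems without counting sign changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margaliot and Sontag proved that a $T$-periodic system on a compact convex set entrains if its variational equations are totally positive: every solution converges to a $T$-periodic solution. Their proof, like those of Smillie and Smith, counts the sign changes of a vector. We give a proof of about half a page that uses no such count. Its only algebraic tool is the Cauchy–Binet formula. We also treat cooperative tridiagonal systems directly by Rolle's theorem, so their total positivity never has to be proved.

## 1. The theorem

We work in the setting of [MS, §4]. Consider

$$\dot x=f(t,x),\qquad f(t+T,x)=f(t,x),\qquad T>0, \tag{1}$$

where $f$ is $C^1$ in $x$, with Jacobian $J=\partial f/\partial x$. Let $\Omega\subset\mathbb R^n$ be compact and convex. Assume that each $p\in\Omega$ determines a unique solution $x(t,p)\in\Omega$, $t\ge0$, with $x(0,p)=p$.

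The dependence on $t$ may be merely measurable. Solutions are then locally absolutely continuous, and differential equations hold almost everywhere. Like [MS], we use the standard continuity of $x(t,p)$ in $(t,p)$.

For $p,q\in\Omega$, the difference $z(t)=x(t,p)-x(t,q)$ solves

$$\dot z=A(t)z,\qquad A(t)=\int_0^1 J\bigl(t,\;r\,x(t,p)+(1-r)\,x(t,q)\bigr)\,dr. \tag{2}$$

We consider two conditions on a locally integrable $n\times n$ matrix function $A$ on $[0,\infty)$. Write $\Phi(t,s)$ for its transition matrix, so that $z(t)=\Phi(t,s)z(s)$.

* **(TP)** Every minor of $\Phi(t,s)$ is positive whenever $0<s<t$.
* **(Tri)** For almost every $t$, the matrix $A(t)$ is tridiagonal with nonnegative off-diagonal entries. No superdiagonal entry vanishes almost everywhere on an interval of positive length.

**Theorem.** *Suppose that for each pair $p\ne q$ in $\Omega$, the matrix $A$ in (2) is locally integrable and satisfies (TP) or (Tri). Then for every $p\in\Omega$ there is a $T$-periodic solution $\varphi$ of (1) such that $x(t,p)-\varphi(t)\to0$ as $t\to\infty$.*

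**Corollary.** *Suppose that $f=f(x)$ is $C^1$ and that, for all $x\in\Omega$, the matrix $J(x)$ is tridiagonal with positive superdiagonal and nonnegative subdiagonal. Then every solution in $\Omega$ converges to an equilibrium.*

The case (TP) is the main theorem of Margaliot and Sontag [MS, Theorem 10]. Their Assumption 1 requires (TP) for averages of $J$ along line segments. We require it only for the segments joining two solutions, which are the ones to which they apply it.

The case (Tri) includes their checkable criterion [MS, Theorem 8], in which both off-diagonals are bounded below by some $\delta>0$. The Corollary includes their $C^1$ version of Smillie's theorem [MS, Corollary 1].

## 2. Previous work and what is new

Smillie [Sml] proved convergence for autonomous strongly cooperative tridiagonal systems that are $n-1$ times differentiable. Smith [Smi] treated periodic systems. Both showed, by analysis near the zeros of the coordinates, that the number of sign changes in a solution of the linear equation cannot increase. Fiedler and Gedeon [FG] gave a different approach to the autonomous tridiagonal case by constructing a Lyapunov function.

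The simplest earlier proof of the periodic theorem that I know is the one in [MS]. It rests on the variation-diminishing theorem for totally positive matrices and on Schwarz's theory of totally positive differential systems [Sch]. Weiss and Margaliot [WM] extended it to totally nonnegative systems with an observability condition. Their result covers a positive superdiagonal with a nonnegative subdiagonal. Their proof and the discrete-time versions [AMG, KMF] also use variation diminution.

The dynamical argument needs just one fact about (2):

> **(Z)** If $z$ solves $\dot z=A(t)z$ and $z_1$ vanishes at $n$ distinct positive times, then $z\equiv0$.

For totally positive systems with continuous coefficients, (Z) is due to Schwarz [Sch]. In [Sch] and [MS] it is deduced from the theory of sign changes.

**What is new here is the proof.** We obtain (Z) directly from each hypothesis, by one short induction.

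* Lemma 1 derives (Z) from (TP) by showing that one determinant is positive. The device of adding a unit row and applying Cauchy–Binet is known from the theory of production matrices [PSZ, §9.2]. For constant tridiagonal matrices, such sampling determinants are treated by Wronskians in [BO, Appendix B.1].
* Lemma 2 derives (Z) from (Tri) by reducing the dimension. It adapts the classical method of dividing by a positive solution and applying Rolle's theorem [P]. The differencing step is familiar for birth–death processes [CJ].

The passage from (Z) to convergence is the limit-set argument of [Smi] and [MS], slightly shortened. None of the results cited in this section is used below.

## 3. Proof of the Margaliot–Sontag theorem

**Lemma 1.** *(TP) implies (Z).*

*Proof.* Suppose that $z_1$ vanishes at $t_1>t_2>\dots>t_n>0$. Let $e=(1,0,\dots,0)$, and define $k\times n$ matrices $B_k$ by

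$$B_1=e,\qquad B_{k+1}=\begin{pmatrix}e\\ B_k\,\Phi(t_k,t_{k+1})\end{pmatrix}\quad(1\le k<n).$$

Since $\Phi(t_k,t_{k+1})z(t_{k+1})=z(t_k)$, induction gives $B_kz(t_k)=0$ for every $k$.

We claim that the $k\times k$ minors of $B_k$ are nonnegative and not all zero. This is clear for $k=1$. Assume it for some $k<n$, and put $M=\Phi(t_k,t_{k+1})$. For every set $S$ of $k$ columns, the Cauchy–Binet formula gives

$$\det (B_kM)_S=\sum_{|R|=k}\det (B_k)_R\,\det M_{R,S}>0.$$

Here a single subscript selects columns, and $M_{R,S}$ has rows $R$ and columns $S$. Now expand a maximal minor of $B_{k+1}$ along its first row. If it omits the first column, it is zero. If it uses the first column, it equals one of the positive minors just computed. This proves the claim.

For $k=n$ the claim says that $\det B_n>0$. Hence $z(t_n)=0$, and $z\equiv0$. ∎

*Proof of the Theorem, given (Z).* Fix $p\in\Omega$ and put $p^k=x(kT,p)$. By periodicity and uniqueness,

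$$x(t,p^k)=x(t+kT,p). \tag{3}$$

Thus $x_1(t+T,p)-x_1(t,p)$ is the first coordinate of a difference of two solutions. By (Z), this continuous function is identically zero or has finitely many zeros, so its sign is eventually constant. The bounded sequence $x_1(kT,p)$ is therefore eventually monotone. Let $\ell$ be its limit.

If $q$ is a subsequential limit of $(p^k)$, then (3) and continuity give

$$x_1(jT,q)=\lim_{k\to\infty}x_1\bigl((j+k)T,p\bigr)=\ell\qquad(j=1,\dots,n).$$

By (Z), at most one $q\in\Omega$ satisfies these $n$ equations. Since $\Omega$ is compact, the whole sequence $p^k$ converges to that point $q$.

Now $x(T,q)=\lim p^{k+1}=q$, so $\varphi(t)=x(t,q)$ is $T$-periodic. By uniform continuity on $[0,T]\times\Omega$,

$$\max_{0\le s\le T}\bigl|x(kT+s,p)-\varphi(kT+s)\bigr|=\max_{0\le s\le T}\bigl|x(s,p^k)-x(s,q)\bigr|\longrightarrow0.\qquad∎$$

This completes the proof of [MS, Theorem 10].

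## 4. Tridiagonal systems

The next lemma gives the remaining case of the Theorem. It is independent of Lemma 1 and uses no determinants.

**Lemma 2.** *(Tri) implies (Z).*

*Proof.* We use induction on $n$. For $n=1$, a solution that vanishes once vanishes identically. Let $n\ge2$, and write the system as

$$\dot z_i=c_iz_{i-1}+a_iz_i+b_iz_{i+1}\qquad(1\le i\le n),$$

where $b_i,c_i\ge0$ and $c_1=b_n=0$. Here and below, terms with an out-of-range index are omitted.

*Divide by a positive solution.* Let $u$ be the solution with $u(0)=(1,\dots,1)$. All its coordinates stay positive. Otherwise, let $\tau$ be the first time at which some $u_i$ vanishes. Then $\dot u_i\ge a_iu_i$ on $[0,\tau]$, which gives the contradiction $u_i(\tau)\ge\exp\int_0^\tau a_i>0$.

Put $y_i=z_i/u_i$ for $1\le i\le n$, and $w_i=y_{i+1}-y_i$ for $1\le i<n$. The quotient rule gives

$$\dot y_i=\beta_iw_i-\gamma_iw_{i-1},\qquad \beta_i=b_i\frac{u_{i+1}}{u_i},\quad \gamma_i=c_i\frac{u_{i-1}}{u_i},$$

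with $\gamma_1=\beta_n=0$. In particular, $\dot y_1=\beta_1w_1$.

*Take differences.* Subtracting consecutive equations gives

$$\dot w_i=\gamma_iw_{i-1}-(\beta_i+\gamma_{i+1})w_i+\beta_{i+1}w_{i+1}\qquad(1\le i\le n-1).$$

The ratios $u_{i\pm1}/u_i$ are positive and continuous. So this system has locally integrable coefficients and satisfies (Tri) in dimension $n-1$.

*Apply Rolle's argument.* Suppose that $z_1$, and hence $y_1$, vanishes at $0<t_1<\dots<t_n$. Then

$$\int_{t_j}^{t_{j+1}}\beta_1w_1\,dt=0\qquad(1\le j<n).$$

On each interval $(t_j,t_{j+1})$, the weight $\beta_1$ is nonnegative, and it is positive on a set of positive measure. The continuous function $w_1$ must therefore vanish somewhere in each of these $n-1$ disjoint intervals.

By the induction hypothesis, $w\equiv0$. Then $\dot y_1=0$ and $y_1(t_1)=0$, so $y_1=y_2=\dots=y_n\equiv0$. Hence $z\equiv0$. ∎

The Theorem is now proved in both cases.

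*Proof of the Corollary.* The matrices (2) are continuous and satisfy (Tri), so the Theorem applies with every period $T>0$. Fix $p\in\Omega$. Taking period $1$ gives a $1$-periodic solution $\varphi$ with $x(t,p)-\varphi(t)\to0$. Taking an arbitrary period $T$ gives $x(t+T,p)-x(t,p)\to0$. Letting $t\to\infty$ through the integers, we obtain $\varphi(T)=\varphi(0)$ for every $T>0$. So $\varphi$ is an equilibrium. ∎

## 5. Comparison with the original proof

| Step | In [MS] | Here |
|---|---|---|
| (TP) implies (Z) | Two sign counts $s^-$ and $s^+$; the variation-diminishing theorem (Theorems 3 and 4, proved in the appendix through Proposition 1 and Theorem 11); Theorem 5 | Lemma 1 |
| Tridiagonal structure implies (Z) | The entries of additive compound matrices (Lemma 1); their sign pattern and irreducibility (second proof of Theorem 6); Lemma 2 and Theorems 7 and 8; then all of the row above | Lemma 2 |
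| (Z) implies convergence | Limit-set argument | The same idea |

The monotonicity of the sign count and the characterization of totally positive linear systems remain of independent interest, and we have not reproved them. The convergence theorem and its tridiagonal applications need neither.

## References

Theorem numbers for [MS] refer to the arXiv version.

[AMG] R. Alseidi, M. Margaliot, J. Garloff, *On the spectral properties of nonsingular matrices that are strictly sign-regular for some order with applications to totally positive discrete-time systems*, arXiv:1810.11358.

[BO] *Beyond Observability: Sharp Sample Bounds for Minimax State Reconstruction*, preprint (2026), arXiv:2610.26326.

[CJ] D. Chafaï, A. Joulin, *Intertwining and commutation relations for birth–death processes*, Bernoulli 19 (2013), 1855–1879.

[FG] B. Fiedler, T. Gedeon, *A Lyapunov function for tridiagonal competitive-cooperative systems*, SIAM J. Math. Anal. 30 (1999), 469–478.

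[KMF] R. Katz, M. Margaliot, E. Fridman, *Entrainment to subharmonic trajectories in oscillatory discrete-time systems*, arXiv:1904.06547.

[MS] M. Margaliot, E. D. Sontag, *Revisiting totally positive differential systems: A tutorial and new results*, Automatica 101 (2019), 1–14; arXiv:1802.09590.

[P] G. Pólya, *On the mean-value theorem corresponding to a given linear homogeneous differential equation*, Trans. Amer. Math. Soc. 24 (1922), 312–324.

[PSZ] M. Pétréolle, A. D. Sokal, B.-X. Zhu, *Lattice paths and branched continued fractions: An infinite sequence of generalizations of the Stieltjes–Rogers and Thron–Rogers polynomials, with coefficientwise Hankel-total positivity*, arXiv:1807.03271.

[Sch] B. Schwarz, *Totally positive differential systems*, Pacific J. Math. 32 (1970), 203–229.

[Smi] H. L. Smith, *Periodic tridiagonal competitive and cooperative systems of differential equations*, SIAM J. Math. Anal. 22 (1991), 1102–1109.

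[Sml] J. Smillie, *Competitive and cooperative tridiagonal systems of differential equations*, SIAM J. Math. Anal. 15 (1984), 530–534.

[WM] E. Weiss, M. Margaliot, *A generalization of Smillie's theorem on strongly cooperative tridiagonal systems*, Proc. 57th IEEE Conference on Decision and Control (2018), 3080–3085; arXiv:1810.09732.
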